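\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\dq}{\operatorname{dist}_q}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\title[Matrix algebras converge at the optimal rate]{Matrix algebras converge to coadjoint orbits and to symplectic manifolds at the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rieffel proved that the matrix algebras which quantize an integral coadjoint orbit converge to it for quantum Gromov--Hausdorff distance. We determine the exact order of this distance for every orbit and every length function allowed in his theorem. We also remove the symmetry assumption, answering his question about K\"ahler and almost K\"ahler manifolds. The Berezin--Toeplitz matrix algebras of any closed prequantized symplectic manifold, with seminorms given by commutators with quantized coordinates, converge to the manifold with any prescribed Riemannian metric. Both Rieffel's distance and Latr\'emoli\`ere's propinquity have exact order $n^{-1/2}$, and no other Lip-norms on these algebras give a better order.
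\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact connected semisimple Lie group and $\cO$ the coadjoint orbit of a dominant integral weight $\lambda\ne0$. Let $B_n$ be the algebra of operators on the irreducible representation with highest weight $n\lambda$. Let $\ell$ be a continuous conjugation-invariant length function on $G$. The actions $\alpha$ of $G$ on $B_n$ and on $C(\cO)$ define seminorms
\[
L_\ell(a)=\sup_{g\ne e}\|\alpha_g(a)-a\|/\ell(g).
\]
Rieffel \cite[Theorem 3.2]{R2} proved that $(B_n,L_\ell)\to(C(\cO),L_\ell)$ for the quantum Gromov--Hausdorff distance $\dq$ of \cite{R1}. His theorem gives no rate. In the introduction to \cite{R2} he proposed extending it to K\"ahler and almost K\"ahler manifolds.

\subsection*{Previous results}
The convergence has since been proved for finer distances by Kerr \cite{Ke}, Li \cite{Li} and Wu \cite{Wu}. Rieffel \cite{R3,R4} proved it for Latr\'emoli\`ere's quantum propinquity $\Lambda$ \cite{La2}, and in \cite{R5} he did so for seminorms coming from Dirac operators. There are analogues for tori \cite{La1,JRZ} and for quantum homogeneous spaces \cite{Sa,AKK}. All of these use an ergodic action of a group or a quantum group.

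Without symmetry, every compact metric space is a limit of matrix algebras for Lip-norms built from finite nets \cite[\S5]{La1}. Li \cite[Example 5.10]{Li} treats Berezin--Toeplitz quantization of K\"ahler manifolds within his qualitative theory of continuous fields. So the issue is convergence for geometric seminorms like Rieffel's, rather than the existence of some convergent Lip-norms.

On the quantitative side, \cite[Theorem 2.3]{R2} gives an explicit bound for the Berezin transform of a function. The harder estimate, for matrices \cite[Theorem 6.1]{R2}, comes without a rate. For the round two-sphere, distances between coherent states are studied in \cite{DLV} and \cite[\S11]{OGF}. To my knowledge, the order of the distance in Rieffel's theorem has not been determined before, and convergence for commutator seminorms was not known for general K\"ahler manifolds.

\subsection*{The sharp form of Rieffel's theorem}
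Replace $G$ by its quotient by the kernel of the action on $\cO$, and $\ell$ by the quotient length function. The kernel acts trivially on $B_n$, so neither seminorm changes. Let $|g|$ be the distance from $g$ to $e$ for a bi-invariant Riemannian metric, and put
\[
m_\ell(r)=\max\{\ell(g):|g|\le r\}.
\]

\begin{mainthm}\label{A}
There are $c,C>0$ such that, for all large $n$ and for the seminorms $L_\ell$,
\[
c\,m_\ell(n^{-1/2})\le \dq(B_n,C(\cO))\le 2\Lambda(B_n,C(\cO))\le C\,m_\ell(n^{-1/2}).
\]
In particular, the exact order is $n^{-1/2}$ when $\ell$ is Riemannian.
\end{mainthm}

\subsection*{Symplectic manifolds}
Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2d>0$. Fix a compatible almost complex structure $J$, and a Hermitian line bundle $(\cL,\nabla)$ with curvature $-2\pi i\omega$. Let $\cH_n\subset L^2(M,\cL^n)$ be the usual quantum space. In the K\"ahler case it is $H^0(M,\cL^n)$. In general, for the metric $g_J=\omega(\cdot,J\cdot)$, the spectrum of $\nabla^*\nabla-2\pi dn$ lies in $[-C_0,C_0]\cup[4\pi n-C_0,\infty)$, and $\cH_n$ is the spectral subspace of the first interval \cite{GU,MM}. Let $\Pi$ be the orthogonal projection onto $\cH_n$, and let $B_n=B(\cH_n)$.

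The coherent state $e_x\in\cH_n$ is the unit vector, unique up to phase, orthogonal to all sections vanishing at $x$. The Toeplitz map and the Berezin symbol are
\[
Tf=\Pi f\Pi,\qquad \sigma A(x)=\langle Ae_x,e_x\rangle .
\]
Both are unital and completely positive. For smooth $h$, define the Hamiltonian field $\xi_h$ and the Kostant--Souriau operator $K_h$ by
\[
2\pi\,\omega(\xi_h,\cdot)=dh,\qquad K_h=nh+i\nabla_{\xi_h}.
\]

Fix a smooth embedding $F=(F_1,\dots,F_N):M\to\R^N$, and write $\xi_j=\xi_{F_j}$ and $K_j=K_{F_j}$. Quantize the coordinates by either of the two standard rules,
\[
Q_j=nT(F_j)\qquad\text{or}\qquad Q_j=\Pi K_j\Pi .
\]
Fix self-adjoint elements $\gamma_1,\dots,\gamma_N$ of a unital $C^*$-algebra such that $\|\sum t_j\gamma_j\|=|t|$ for $t\in\R^N$. Define
\[
\delta_jA=-i[Q_j,A],\qquad L_n(A)=\Big\|\sum_j\gamma_j\otimes\delta_jA\Big\|\qquad(A\in B_n).
\]
Clifford generators $\gamma_j$ give a Dirac seminorm. The coordinate functions on $S^{N-1}$ give $L_n(A)=\max_{|v|=1}\|[v\cdot Q,A]\|$.

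The formula $|df|_g^2=\sum_j(\xi_jf)^2$ defines a Riemannian metric $g$ on $M$. Let $L_g$ be its Lipschitz seminorm. \emph{Every} Riemannian metric arises in this way. Indeed, $\xi_jf=-dF_j(\xi_f)$, so it suffices to take for $F$ a Nash isometric embedding for the metric $v\mapsto|2\pi\omega(v,\cdot)|_g$.

\begin{mainthm}\label{B}
There are $c,C>0$ such that, for all large $n$, $L_n$ is a Leibniz Lip-norm and the following hold.
\begin{enumerate}
\item For the seminorms $L_n$ and $L_g$,
\[
c\,n^{-1/2}\le\dq(B_n,C(M))\le2\Lambda(B_n,C(M))\le C\,n^{-1/2}.
\]
\item $\dq((B_n,L),(C(M),L_g))\ge c\,n^{-1/2}$ for every Lip-norm $L$ on $B_n$.
\item $\dq((B_n,L_n),(C(Y),\Lip))\ge c\,n^{-1/2}$ for every compact metric space $Y$.
\end{enumerate}
\end{mainthm}

A symplectic form can be perturbed and rescaled to an integral one. So Theorem~\ref{B} applies to every Riemannian metric on every closed connected manifold that admits a symplectic form. This includes all compact K\"ahler and almost K\"ahler manifolds. For a coadjoint orbit, with $F$ the moment map, it gives the sharp rate for the Dirac seminorms of \cite{R5}. Another choice of $F$ gives the K\"ahler metric of the orbit, which the construction in \cite{R5} does not reach in general.

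The main analytic result is the following inequality. It holds for all matrices, with no assumption that they are Toeplitz operators with controlled symbols.

\begin{mainthm}\label{C}
There is $C$ such that, for all large $n$ and all $A\in B_n$,
\[
\|A-T\sigma A\|\le C\,n^{-1/2}L_n(A).
\]
\end{mainthm}

We first bound $A-T\sigma A$ on each coherent state, using annihilation operators. We then pass to the operator norm by averaging over prequantum flows for times of order $n^{-1/2}$. The averaging changes an operator only slightly, and it localizes the kernel near the diagonal, so that Schur's test applies. The constants obtained are not explicit.

\section{Localized operators}

Throughout, $n$ is large and $\e=n^{-1/2}$. We write $a\lesssim b$ for $a\le Cb$, where $C$ is independent of $n$ and of the points, functions, sections and matrices being estimated. Let $\rho$ and $\Lip$ be the distance and the Lipschitz seminorm of $g_J$ on $M$. Put
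\[
w(x,y)=1+\sqrt n\,\rho(x,y).
\]
Elements of $B_n$ are extended by zero to $L^2(M,\cL^n)$, and $A(x,y)$ denotes the integral kernel of $A$.

The \emph{chart at $y$} consists of normal coordinates $Z=(z_1,\dots,z_d)\in\C^d$ given by a unitary frame at $y$, with $\cL$ trivialized by radial parallel transport. In this chart
\begin{equation}\label{conn}
\nabla=d+n\Gamma,\qquad \Gamma=\Gamma^0+O(|Z|^2),\qquad \Gamma^0=\frac\pi2\sum_j(z_j\,d\bar z_j-\bar z_j\,dz_j).
\end{equation}
The model kernel is
\[
\Pi^0(Z,Z')=n^d\exp\Big(n\pi\sum_j\big(z_j\bar z_j'-\tfrac12|z_j|^2-\tfrac12|z_j'|^2\big)\Big).
\]
We use the following two known estimates.
\begin{itemize}
\item[(K1)] For all $j,k\ge0$, \ $|\nabla_x^j\Pi(x,y)|\le C_{j,k}\,n^{d+j/2}\,w(x,y)^{-k}$.
\item[(K2)] Let $\partial$ be the identity ($j=0$) or a first-order partial derivative in $Z$ or $Z'$ ($j=1$). There is $r_0>0$ such that, in every chart, for $|Z|<r_0$ and all $k$,
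\[
|\partial(\Pi-\Pi^0)(Z,0)|\le C_k\,n^{d+(j-1)/2}(1+\sqrt n|Z|)^{-k}.
\]
\end{itemize}
They are the leading-order case of the full off-diagonal expansion of the Bergman kernel, combined with its $O(n^{-\infty})$ decay away from the diagonal. See \cite[Theorem 4.18$'$]{DLM} for the K\"ahler case, and \cite{MM} and \cite[Theorem 1]{Ko} in general. The $O(n^{-\infty})$ remainders in those statements are absorbed here because $w\lesssim\sqrt n$.

On a ball $|Z|\lesssim\e$ we have $\partial^\beta(n\Gamma)=O(n^{(|\beta|+1)/2})$. So, for $x$ in such a ball, (K1) also holds for ordinary derivatives in the chart.

Let $\cA$ be the class of sequences of integral operators $R=(R_n)$ such that $|R(x,y)|\le C_kn^dw(x,y)^{-k}$ for all $k$. We have $\int n^dw(x,y)^{-k}dy\lesssim1$ for $k>2d$, and $w(x,z)\le w(x,y)w(y,z)$. Hence $\cA$ is closed under products, adjoints and multiplication by bounded functions. For $R\in\cA$, Schur's test and the Cauchy--Schwarz inequality give
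\begin{equation}\label{schur}
\|R\|\lesssim1,\qquad \|[R,f]\|\lesssim\e\Lip f,\qquad |(Rs)(x)|\lesssim n^{d/2}\|s\|.
\end{equation}

By (K2), $\Pi(x,x)=n^d(1+O(\e))$. The vector $e_x$ is the normalization of $\Pi(\cdot,x)$. Thus, for $s\in\cH_n$ and $A\in B_n$,
\begin{equation}\label{coh}
|s(x)|=\Pi(x,x)^{1/2}|\langle s,e_x\rangle|,\qquad \sigma A(x)=\frac{A(x,x)}{\Pi(x,x)},\qquad |A(x,y)|\lesssim n^d\|Ae_y\|.
\end{equation}
By (K1), $\|w(\cdot,x)e_x\|\lesssim1$. Therefore
\begin{equation}\label{Tloc}
\|(Tf-f(x))e_x\|\le\|(f-f(x))e_x\|\lesssim\e\Lip f .
\end{equation}

The next lemma is a localized form of the familiar comparison between geometric and Toeplitz quantization; compare \cite{Tu}.

\begin{lemma}\label{KS}
Let $\eta$ be a smooth vector field of type $(0,1)$, and let $h$ be a smooth real function. Then $\nabla_\eta\Pi$, \ $K_h\Pi-\Pi K_h\Pi$ and $K_h\Pi-nT(h)$ belong to $\cA$.
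\end{lemma}

\begin{proof}
By (K1), only pairs $(x,y)$ with $\rho(x,y)<r_0$ matter. Work at $(Z,0)$ in the chart at $y$, and call a term negligible if it is $O(n^dw^{-k})$ for all $k$. Put $\nabla^0=d+n\Gamma^0$. We use two observations about a first-order operator acting in either variable.
\begin{itemize}
\item If its coefficients of order $0$ and $1$ are $O(n|Z|^2)$ and $O(|Z|)$, it sends $\Pi$ to a negligible term.
\item If they are $O(n|Z|)$ and $O(1)$, it sends $\Pi-\Pi^0$ to a negligible term.
\end{itemize}
Both follow from (K2). Since $\nabla^0_{\partial/\partial\bar z_j}\Pi^0=0$, they give $\nabla_\eta\Pi\in\cA$.

Next consider $K_h\Pi-(K_h\Pi)^*$. The constant $nh(y)$ cancels. By the two observations, we may replace $\Pi$ by $\Pi^0$, and $K_h$ by the model operator $K^0_{h_1}$ of the linear part $h_1=a\cdot z+\bar a\cdot\bar z$ of $h$. Here
\begin{equation}\label{model}
K^0_{\bar z_j}=\pi^{-1}\partial_{z_j}+\tfrac n2\bar z_j,\qquad K^0_{z_j}=-\pi^{-1}\partial_{\bar z_j}+\tfrac n2z_j .
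\end{equation}
The kernel of $K_{h_1}^0\Pi^0$ is $n(a\cdot z+\bar a\cdot\bar z')\Pi^0(Z,Z')$, which is Hermitian symmetric. Hence $K_h\Pi-(K_h\Pi)^*\in\cA$. The operator $K_h$ is formally self-adjoint, because $\xi_h$ preserves volume. Multiplying on the right by $\Pi$ therefore gives $K_h\Pi-\Pi K_h\Pi\in\cA$.

Finally, $\Pi K_h\Pi-nT(h)=i\Pi\nabla_{\xi_h}\Pi$. Write $\xi_h=\eta+\bar\eta$ with $\eta$ of type $(0,1)$. Then $\Pi\nabla_\eta\Pi\in\cA$, and $\Pi\nabla_{\bar\eta}\Pi=-(\Pi\nabla_\eta\Pi)^*-T(\operatorname{div}\bar\eta)\in\cA$.
\end{proof}

By (K1), Lemma~\ref{KS} and \eqref{schur}, every $s\in\cH_n$ satisfies
\begin{equation}\label{sec}
\|\nabla s\|\lesssim\sqrt n\,\|s\|,\qquad|\nabla^js(x)|\le C_j\,n^{(d+j)/2}\|s\|,\qquad|\nabla^{0,1}s(x)|\lesssim n^{d/2}\|s\|.
\end{equation}
For either choice of $Q_j$, the lemma gives
\begin{equation}\label{R}
K_j\Pi=Q_j+R_j,\qquad R_j\in\cA .
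\end{equation}
Consequently, for $A\in B_n$,
\begin{equation}\label{comm}
[K_j,A]=i\,\delta_jA+R_jA-AR_j^* .
\end{equation}

\section{Three estimates}

For $A\in B_n$ put $\cN(A)=\|A\|+\sum_j\|\delta_jA\|$. Note that $\cN(A^*)=\cN(A)$.

\begin{proposition}\label{local}
For $A\in B_n$ and $x\in M$, \ $\|(A-\sigma A(x))e_x\|\lesssim\e\,\cN(A)$.
\end{proposition}

\begin{proof}
For $c\in\C^N$ put
\[
h_c=\sum_jc_j(F_j-F_j(x)),\qquad a_c=\e\sum_jc_j(Q_j-nF_j(x))\in B_n .
\]
Then $a_c^*=a_{\bar c}$. By \eqref{R},
\begin{equation}\label{ac}
a_cs=\e K_{h_c}s-\e\sum_jc_jR_js\qquad(s\in\cH_n).
\end{equation}
Let $W_x$ be the space of those $c$ for which $\sum c_j\xi_j(x)$ has type $(1,0)$. The vectors $\xi_j(x)$ span $T_xM$. So the spaces $W_x$ form a vector bundle over $M$, and $W_x+\overline{W_x}=\C^N$. We will show that
\begin{align}
\|a_ce_x\|&\lesssim\e|c| &&(c\in W_x),\label{ann}\\
\|s\|&\lesssim\max_{c\in W_x,\,|c|=1}\|a_cs\| &&(s\in\cH_n,\ s\perp e_x).\label{gap}
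\end{align}
These imply the proposition. Indeed, $s=(A-\sigma A(x))e_x$ is orthogonal to $e_x$, and for unit $c\in W_x$ the vector
\[
a_cs=[a_c,A]e_x+(A-\sigma A(x))a_ce_x
\]
has norm $\lesssim\e\cN(A)$.

To prove \eqref{ann}, note that $h_{\bar c}(x)=0$ and that the Hamiltonian field of $h_{\bar c}$ has type $(0,1)$ at $x$. By \eqref{ac}, \eqref{sec} and \eqref{schur}, we get $|(a_{\bar c}s)(x)|\lesssim\e|c|n^{d/2}\|s\|$ for all $s\in\cH_n$. By \eqref{coh}, this says that $|\langle s,a_ce_x\rangle|\lesssim\e|c|\|s\|$.

Suppose that \eqref{gap} fails. Then, along a sequence $n\to\infty$, there are points $x_n$ and unit vectors $s_n\in\cH_n$ such that $s_n(x_n)=0$ and $\|a_cs_n\|\to0$ uniformly over unit $c\in W_{x_n}$. By \eqref{ac} and \eqref{sec}, $\|\sqrt n\,h_cs_n\|\lesssim1$ for these $c$.

A real vector orthogonal to $W_x$ is also orthogonal to $\overline{W_x}$, so it is zero. By compactness of $M$, summing over an orthonormal basis of $W_x$ gives
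\[
\sum_c|h_c(y)|^2\gtrsim|F(y)-F(x)|^2\gtrsim\rho(x,y)^2 .
\]
Hence
\begin{equation}\label{tight}
\|\sqrt n\,\rho(x_n,\cdot)s_n\|\lesssim1 .
\end{equation}

In the chart at $x_n$, put $u_n(Z)=n^{-d/2}s_n(\e Z)$. By \eqref{sec}, the $u_n$ are bounded in $C^2$ on each ball. A subsequence converges in $C^1_{\rm loc}(\C^d)$ to a function $u$ with $u(0)=0$. By \eqref{tight}, $\|u\|_{L^2}=1$. The last estimate in \eqref{sec} gives $(\partial_{\bar z_j}+\frac\pi2z_j)u=0$ for all $j$. So $u=\phi\,e^{-\pi|Z|^2/2}$ with $\phi$ entire.

Fix $j$. Since $F$ is an immersion, there is a bounded sequence $c=c_n$ with $dh_c(x_n)=d\bar z_j$. The Hamiltonian field of $h_c$ at $x_n$ is then $-i\pi^{-1}\partial_{z_j}$, so $c\in W_{x_n}$. By \eqref{ac}, $\|\e K_{h_c}s_n\|\to0$. Rescaling and passing to the limit, we obtain
\[
(\pi^{-1}\partial_{z_j}+\tfrac12\bar z_j)u=0,
\]
as in \eqref{model}. This means $\partial_{z_j}\phi=0$. Thus $\phi$ is constant, and $\phi(0)=0$, which contradicts $\|u\|_{L^2}=1$.
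\end{proof}

Part (a) of the next proposition is a version of the correspondence principle \cite{BMS,BMMP} in which one symbol is only Lipschitz. Part (b) is its counterpart for arbitrary matrices.

\begin{proposition}\label{inter}
For Lipschitz $f$ and for $A\in B_n$,
\[
\text{\rm(a)}\ \ \|\delta_jTf-T(\xi_jf)\|\lesssim\e\Lip f,\qquad
\text{\rm(b)}\ \ \|\xi_j\sigma A-\sigma(\delta_jA)\|_\infty\lesssim\e\,\cN(A).
\]
\end{proposition}

\begin{proof}
We drop the index $j$.

(a) Use \eqref{R}, its adjoint, and the identity $[K,f]=i\,\xi f$. The integration by parts is valid for Lipschitz $f$, and gives
\[
[Q,Tf]=iT(\xi f)+\Pi fR-R^*f\Pi .
\]
Taking $f=1$ shows that $\Pi R=R^*\Pi$. Hence
\[
\Pi fR-R^*f\Pi=[\Pi,f]R-[R^*,f]\Pi,
\]
and \eqref{schur} applies.

(b) Fix $x_0\in M$. Subtracting a scalar from $A$ changes neither term on the left side of (b). Subtracting $\sigma A(x_0)$ at most doubles $\cN(A)$. So we may assume that $A(x_0,x_0)=0$.

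The kernel of $[K,A]$ is
\[
\big(nF_j(x)-nF_j(y)+i\nabla_{\xi,x}+i\nabla_{\xi,y}\big)A(x,y).
\]
On the diagonal this is $i$ times the derivative of $x\mapsto A(x,x)$ along $\xi$. Since that function vanishes at $x_0$, equations \eqref{coh} and \eqref{comm} give
\[
\xi\sigma A(x_0)-\sigma(\delta A)(x_0)=-i\,\frac{(RA-AR^*)(x_0,x_0)}{\Pi(x_0,x_0)} .
\]
By \eqref{schur},
\[
|(RA)(x_0,x_0)|=\Pi(x_0,x_0)^{1/2}\,|(RAe_{x_0})(x_0)|\lesssim n^d\|Ae_{x_0}\|.
\]
Taking adjoints gives $|(AR^*)(x_0,x_0)|\lesssim n^d\|A^*e_{x_0}\|$. Now apply Proposition~\ref{local} to $A$ and to $A^*$.
\end{proof}

The third estimate passes from coherent states to the operator norm. It is suggested by flat phase space, where $T\sigma$ is exactly a Gaussian average of translations; see Werner \cite{We}. We do not need an exact identity of that kind.

\begin{proposition}\label{global}
For $D\in B_n$, \ $\|D\|\lesssim\sup_x\|De_x\|+\e\,\cN(D)$.
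\end{proposition}

\begin{proof}
For $v\in\R^N$ put $\xi_v=\sum v_j\xi_j$ and $K_v=\sum v_jK_j$. Let $\Phi_v$ be the time-one flow of $\xi_v$. Define $(\tau_vs)(x)$ to be the parallel transport of $s(\Phi_{\e v}(x))$ back to $x$ along the flow line. The flow preserves volume and preserves $v\cdot F$. So
\[
U_v=\exp(-i\e K_v)=e^{-i\sqrt n\,v\cdot F}\,\tau_v
\]
is unitary on $L^2(M,\cL^n)$. Fix a smooth probability density $\varphi$ with compact support in $\{|v|<1\}$, and set
\[
E=\int\varphi(v)\,U_vDU_v^*\,dv .
\]
Differentiating $t\mapsto U_{tv}DU_{tv}^*$ and using \eqref{comm}, we get
\begin{equation}\label{ED}
\|E-D\|\le\e\sup_{|v|\le1}\|[K_v,D]\|\lesssim\e\,\cN(D).
\end{equation}

Put $G_v=\tau_v\Pi$. We claim that every derivative $\partial_v^\beta G_v$ lies in $\cA$, uniformly for $|v|\le1$. In the chart at $x$,
\[
G_v(x,y)=e^{n\theta(\e v)}\,\Pi(\Phi_{\e v}(x),y),
\]
where $\theta(u)$ is the integral of $\Gamma$ along the path $t\mapsto\Phi_{tu}(x)$, $0\le t\le1$. The function $\theta$ is smooth, purely imaginary and independent of $n$. By \eqref{conn}, it is $O(|u|^2)$. All these bounds are uniform in $x$. Hence all $v$-derivatives of $e^{n\theta(\e v)}$ are bounded. Moreover $\rho(\Phi_{\e v}(x),x)\lesssim\e$, and each $v$-derivative of the second factor brings a factor $\e$. So the claim follows from (K1).

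Let $b=\sup_x\|De_x\|$. By \eqref{coh}, $|D(x,y)|\lesssim n^db$. By the claim, $\int|\partial_v^\beta G_v(x,y)|\,dy\le C_\beta$. Therefore
\[
|\partial_v^\beta(G_vDG_v^*)(x,y)|\le C'_\beta\,n^db .
\]
Since $D=\Pi D\Pi$, the kernel of $E$ is
\[
E(x,y)=\int e^{-i\sqrt n\,v\cdot(F(x)-F(y))}\,\varphi(v)\,(G_vDG_v^*)(x,y)\,dv .
\]
Integrate by parts in $v$ and use $|F(x)-F(y)|\gtrsim\rho(x,y)$. This gives $|E(x,y)|\lesssim b\,n^dw(x,y)^{-2d-1}$. Schur's test now gives $\|E\|\lesssim b$, and \eqref{ED} finishes the proof.
\end{proof}

\section{Theorem \ref{C} and the upper bound in Theorem \ref{B}}

The $\delta_j$ are $*$-derivations, so $L_n$ is $*$-invariant and satisfies the Leibniz inequality. Also $\|\delta_jA\|\le L_n(A)$. To see this, use the Hahn--Banach theorem to choose a Hermitian functional $\psi$ of norm one with $\psi(\gamma_j)=1$ and $\psi(\gamma_k)=0$ for $k\ne j$, and apply $\psi\otimes\mathrm{id}$.

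The maps $T$ and $\sigma$ are completely contractive. So, for real $f$ and self-adjoint $A$, Proposition~\ref{inter} gives
\begin{equation}\label{lip}
L_n(Tf)\le(1+C\e)L_g(f),\qquad L_g(\sigma A)\le L_n(A)+C\e\,\cN(A).
\end{equation}

\begin{proof}[Proof of Theorem \ref{C}]
Taking real and imaginary parts and subtracting a scalar, we may assume that $A=A^*$ and that $f=\sigma A$ vanishes at some point. Put $D=A-Tf$. By \eqref{lip}, $\Lip f\lesssim\cN(A)$, and hence $\cN(D)\lesssim\cN(A)$. By Proposition~\ref{local} and \eqref{Tloc},
\[
\|De_x\|\le\|(A-f(x))e_x\|+\|(Tf-f(x))e_x\|\lesssim\e\,\cN(A).
\]
Proposition~\ref{global} now gives $\|D\|\lesssim\e\,\cN(A)$.

We have $\|A\|\le\|f\|_\infty+\|D\|$ and $\|f\|_\infty\lesssim L_g(f)$. So \eqref{lip} gives $\cN(A)\lesssim L_n(A)+\e\,\cN(A)$. For large $n$ the last term can be absorbed, and
\begin{equation}\label{NL}
\cN(A)\lesssim L_n(A).
\end{equation}
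Thus $\|D\|\lesssim\e L_n(A)$.
\end{proof}

By \eqref{NL}, $L_n$ vanishes only on scalars. Since $B_n$ is finite-dimensional, $L_n$ is a Lip-norm.

We recall what we need from \cite{La2}. Let $(\mathfrak A,L)$ and $(\mathfrak B,L')$ be Leibniz quantum compact metric spaces, unitally embedded in a $C^*$-algebra $\mathfrak D$. A nonzero projection $P\in\mathfrak D$ defines a \emph{bridge}.
\begin{itemize}
\item Its \emph{reach} is the Hausdorff distance in $\mathfrak D$ between $\{aP:a=a^*,\,L(a)\le1\}$ and $\{Pb:b=b^*,\,L'(b)\le1\}$.
\item Its \emph{height} is the least $r$ such that every state of $\mathfrak A$ or of $\mathfrak B$ is within $r$ of the restriction of a state $\psi$ of $\mathfrak D$ with $\psi(P)=1$. Distances between states are dual to $L$ and $L'$.
\end{itemize}
The propinquity $\Lambda$ is at most the maximum of the reach and the height. Moreover $\dq\le2\Lambda$ \cite[\S6]{La2}. We use Rieffel's coherent-state bridge \cite{R3,R4}.

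\begin{lemma}\label{bridge}
Let $L$ and $L'$ be lower semicontinuous Leibniz Lip-norms on $C(M)$ and $B_n$, and let $\Delta$ be the diameter of $M$ for $L$. Suppose that, for all real $f$ with $L(f)\le1$, all self-adjoint $A$ with $L'(A)\le1$, and all $x$,
\begin{gather*}
L'(Tf)\le1+\eta,\qquad L(\sigma A)\le1+\eta,\\
\|(Tf-f(x))e_x\|\le\eta,\qquad\|(A-\sigma A(x))e_x\|\le\eta,\qquad\|A-T\sigma A\|\le\eta .
\end{gather*}
Then $\Lambda((B_n,L'),(C(M),L))\le(1+\Delta)\eta$.
\end{lemma}

\begin{proof}
Take $\mathfrak D=C(M,B_n)$, and let $P(x)=P_x$ be the projection onto $\C e_x$. For real $f$ and self-adjoint $A$ we have
\[
\|fP-PA\|=\sup_x\|(A-f(x))e_x\|.
\]
Given $f$ with $L(f)\le1$, we may subtract a constant so that $f$ vanishes somewhere, and we take $A=Tf/(1+\eta)$. Given $A$ with $L'(A)\le1$, we may assume likewise that $\sigma A$ vanishes somewhere, and we take $f=\sigma A/(1+\eta)$. In both cases $\|f\|_\infty\le\Delta$, and $\|fP-PA\|\le\eta+\eta\Delta$. This bounds the reach.

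A probability measure $\mu$ on $M$ defines the state $a\mapsto\int\langle a(x)e_x,e_x\rangle\,d\mu(x)$ of $\mathfrak D$. This state equals $1$ on $P$, and its restrictions are $\mu$ and $\mu\circ\sigma$. Given a state $\nu$ of $B_n$, take $\mu=\nu\circ T$. Then $\mu\circ\sigma$ is within $\eta$ of $\nu$. So the height is at most $\eta$.
\end{proof}

By \eqref{Tloc}, Proposition~\ref{local}, \eqref{lip}, \eqref{NL} and Theorem~\ref{C}, the lemma applies to $L_g$ and $L_n$ with $\eta=C\e$. This proves the upper bound in Theorem~\ref{B}.

\section{Lower bounds}

Let $Y$ be a compact metric space and $L$ any Lip-norm on $M_k(\C)$. Suppose that
\[
\dq((C(Y),\Lip),(M_k(\C),L))<\beta .
\]
By the definition of $\dq$ \cite{R1}, there is a Lip-norm $\tilde L$ on self-adjoint pairs $(f,A)$ with quotients $\Lip$ and $L$, for which the two state spaces are at Hausdorff distance less than $\beta$. This has three consequences.
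\begin{itemize}
\item[(P1)] $\tilde L(f,A)\ge\max(\Lip f,L(A))$. Each Lipschitz $f$ has a \emph{partner} $A$ with $\tilde L(f,A)\le2\Lip f$. Each $A$ has a partner $f$ with $\tilde L(f,A)\le2L(A)$.
\item[(P2)] For each $y\in Y$ there is a density matrix $\varrho_y$ such that $|f(y)-\tr(\varrho_yA)|\le\beta\tilde L(f,A)$ for all pairs $(f,A)$.
\item[(P3)] If one member of a pair $(f,A)$ is $\ge t$, where $t\in\R$, then the other is $\ge t-\beta\tilde L(f,A)$.
\end{itemize}

The first bound says that $k\times k$ matrices can resolve only $O(k)$ points. It uses a random-sign argument familiar from learning theory; compare \cite{CHY}.

\begin{proposition}\label{pack}
If $Y$ contains $4k$ points at mutual distances at least $2r$, then $\dq(C(Y),M_k(\C))\ge r/6$.
\end{proposition}

\begin{proof}
Call the points $y_i$, and put $\varrho_i=\varrho_{y_i}$. The average of $\|\sum\theta_i\varrho_i\|_2^2$ over all signs $\theta_i=\pm1$ is $\sum\|\varrho_i\|_2^2\le4k$. So, for some choice of signs,
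\[
\Big\|\sum\theta_i\varrho_i\Big\|_1\le\sqrt k\,\Big\|\sum\theta_i\varrho_i\Big\|_2\le2k .
\]
The function $f=\sum\theta_i\max(0,r-\operatorname{dist}(\cdot,y_i))$ is $1$-Lipschitz, with $\|f\|_\infty=r$ and $f(y_i)=\theta_ir$. Let $A$ be a partner of $f$. By (P3), $\|A\|\le r+2\beta$. By (P2),
\[
4k(r-2\beta)\le\sum_i\theta_i\tr(\varrho_iA)\le2k(r+2\beta).
\]
Hence $r\le6\beta$.
\end{proof}

The second bound uses the fact that Lipschitz functions form a lattice, while matrices do not \cite{Ka}. The matrix inequality in the proof is the obstruction to joint measurement of two spin components \cite{Bu}.

\begin{proposition}\label{lattice}
Suppose that $p\ne0$ and $q$ are projections in $M_k(\C)$ with $pqp=p/2$ and $L(p),L(q)\le\kappa$. Then $\dq(C(Y),M_k(\C))\ge1/(70\kappa)$ for every $Y$.
\end{proposition}

\begin{proof}
Put $\eta=\beta\kappa$. Let $f_1,f_2$ be partners of $p,q$. By (P3), they take values in $[-2\eta,1+2\eta]$. The function $h=\min(f_1,f_2)$ satisfies $\Lip h\le2\kappa$, so it has a partner $E$ with $\tilde L(h,E)\le4\kappa$. We have
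\[
h\ge-2\eta,\qquad f_1-h\ge0,\qquad f_2-h\ge0,\qquad1-f_1-f_2+h\ge-2\eta .
\]
By (P3), it follows that
\begin{align*}
E_{++}&:=E\ge-6\eta,& E_{+-}&:=p-E\ge-6\eta,\\
E_{-+}&:=q-E\ge-6\eta,& E_{--}&:=1-p-q+E\ge-10\eta .
\end{align*}
Summing over $a,b=\pm1$ gives $\sum E_{ab}=1$, \ $\sum aE_{ab}=2p-1$ and $\sum bE_{ab}=2q-1$.

Let $u$ be a unit vector in the range of $p$. The span of $u$ and $qu$ is two-dimensional and invariant under $p$ and $q$. On this span, $2p-1$ and $2q-1$ restrict to anticommuting Pauli matrices $S_1$ and $S_2$. So
\[
\varrho_{ab}=\tfrac12\big(1-(aS_1+bS_2)/\sqrt2\big)
\]
is a density matrix supported on it. Therefore
\[
-28\eta\le\sum_{a,b}\tr(\varrho_{ab}E_{ab})=1-\sqrt2 ,
\]
and $\eta\ge(\sqrt2-1)/28>1/70$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{B}]
Put $k=\dim\cH_n=\int\Pi(x,x)\,dx\lesssim n^d$. The manifold $(M,g)$ contains $4k$ points at mutual distances $\gtrsim k^{-1/(2d)}\gtrsim\e$. Proposition~\ref{pack} gives (2), and hence the lower bound in (1).

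For (3), fix $x\in M$. The continuous function $y\mapsto|\langle e_x,e_y\rangle|^2$ equals $1$ at $x$. By (K1), it is less than $1/2$ somewhere when $n$ is large. So it equals $1/2$ at some $y$, and then $P_xP_yP_x=P_x/2$. By Lemma~\ref{KS} and \eqref{Tloc},
\[
\|\delta_jP_x\|\le2\|(Q_j-nF_j(x))e_x\|\lesssim\sqrt n .
\]
The same bound holds for $P_y$. Apply Proposition~\ref{lattice} with $\kappa=C\sqrt n$.
\end{proof}

\section{Proof of Theorem \ref{A}}

After the reduction in the introduction, $G=G_1\times\dots\times G_s$ is a product of compact simple groups with trivial centre, and $\lambda$ is nonzero on each factor. The representations $U^n$ are representations of a finite cover of $G$.

Write $m=m_\ell$, and let $m_i(r)=\max\{\ell(g):g\in G_i,\ |g|\le r\}$. Dividing a minimizing geodesic into equal pieces shows that
\begin{equation}\label{sub}
m(tr)\le(1+t)\,m(r)\qquad(t,r>0),
\end{equation}
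and similarly for each $m_i$. In particular $\e\lesssim m(\e)$. Also $m\le\sum_im_i$.

\subsection*{The upper bound}
We use the Borel--Weil theorem and Kostant's formula in the following form. The orbit $M=\cO$ has an invariant K\"ahler structure and a homogeneous prequantum bundle for which $\cH_n$ is the representation $U^n$ with highest weight $n\lambda$. The coherent states are the translates of the highest weight vector. For a basis $X_j$ of the Lie algebra,
\[
iU^n_{X_j}=K_{F_j}|_{\cH_n},
\]
where $F$ is the moment map. This map is a nonzero multiple of the inclusion of $\cO$ in the dual of the Lie algebra, so it is an embedding.

Thus Section 3 applies with $Q_j=iU^n_{X_j}$, and the $\delta_j$ are the generators of $\alpha$. The maps $\sigma$ and $T$ are those used in \cite{R2}. They are equivariant contractions, so they do not increase $L_\ell$. We check the other three hypotheses of Lemma~\ref{bridge} with $\eta=Cm(\e)$.

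Let $L_\ell(f)\le1$. Any two points satisfy $y=gx$ for some $g$ with $|g|\lesssim\rho(x,y)$. By \eqref{sub}, $|f(y)-f(x)|\lesssim w(x,y)\,m(\e)$. As in \eqref{Tloc}, it follows that $\|(Tf-f(x))e_x\|\lesssim m(\e)$.

Let $L_\ell(A)\le1$. After subtracting the scalar $\int\alpha_g(A)\,dg$, we have $\|A\|\le\max\ell$. Choose a smooth probability density $\varphi$ on $G$, supported in $\{|g|\le\e\}$, whose first derivatives have $L^1$ norm $\lesssim1/\e$. Put $A'=\int\varphi(g)\alpha_g(A)\,dg$. Then $\|A-A'\|\le m(\e)$.

Let $\varphi_j(g)=\frac{d}{dt}\big|_{t=0}\varphi(\exp(-tX_j)g)$. This function has integral zero, so
\[
\delta_jA'=\int\varphi_j(g)\,(\alpha_g(A)-A)\,dg .
\]
Hence $\e\,\cN(A')\lesssim\e+m(\e)\lesssim m(\e)$. Apply Proposition~\ref{local} and Theorem~\ref{C} to $A'$, noting that $L_n(A')\le\cN(A')$. We obtain
\[
\|(A-\sigma A(x))e_x\|+\|A-T\sigma A\|\le4\|A-A'\|+C\e\,\cN(A')\lesssim m(\e).
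\]
Lemma~\ref{bridge} now gives the upper bound.

\subsection*{The lower bound}
We first show that conjugation invariance makes $\ell$ roughly radial on each simple factor.

\begin{lemma}\label{radial}
For every $g=(g_1,\dots,g_s)\in G$ and every $i$, we have $m_i(|g_i|)\lesssim\ell(g)$.
\end{lemma}

\begin{proof}
Write $g_i=\exp(tV)$, where $t=|g_i|$ and $V$ is a unit vector in $\mathfrak g_i$. Fix $k_1,\dots,k_r\in G_i$ such that the operators $\Ad k_j$ on $\mathfrak g_i$ have the same linear span as $\Ad G_i$. For $Y=(Y_1,\dots,Y_r)\in\mathfrak g_i^r$ put
\[
\Psi(t,V,Y)=\prod_{j=1}^rk_j\,e^{tV}e^{Y_j}e^{-tV}e^{-Y_j}\,k_j^{-1}.
\]
Each commutator is unchanged if $e^{tV}$ is replaced by $g$. So $\Psi$ is a product of $2r$ conjugates of $g^{\pm1}$, and $\ell(\Psi)\le2r\,\ell(g)$.

Near $t=0$, the map $t^{-1}\log\Psi(t,V,Y)$ extends smoothly across $t=0$, and it vanishes when $Y=0$. Its differential in $Y$ at $t=0$, $Y=0$ is
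\[
Y\longmapsto\sum_j\Ad(k_j)[V,Y_j].
\]
The image of this map is a nonzero $\Ad G_i$-invariant subspace, so it is all of $\mathfrak g_i$. Apply the implicit function theorem, and use compactness of the unit sphere of $\mathfrak g_i$. We get $c,t_0>0$ such that, for $0<t\le t_0$ and all $V$, the image of $\Psi(t,V,\cdot)$ contains the ball of radius $ct$ in $G_i$.

For such $t$ we have $m_i(ct)\le2r\,\ell(g)$, and \eqref{sub} gives the claim. For $t\ge t_0$ the claim holds because $m_i$ is bounded and $\ell$ has a positive minimum on $\{|g|\ge t_0\}$.
\end{proof}

Given $n$, choose $i$ with $m_i(\e)\ge m(\e)/s$. The space $\cH_n$ is a tensor product of irreducible representations of the simple factors. Let $p$ be the highest weight projection on the $i$th tensor factor, tensored with the identity on the others.

Let $\zeta$ be a unit highest weight vector of the $i$th factor for $n=1$, and put $\chi(g_i)=|\langle U_{g_i}\zeta,\zeta\rangle|^2$. The highest weight vector at level $n$ is $\zeta^{\otimes n}$. Since $\chi$ is smooth and attains its maximum $1$ at $e$, we get
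\[
p\,\alpha_g(p)\,p=\chi(g_i)^n\,p,\qquad\|\alpha_g(p)-p\|^2=1-\chi(g_i)^n\lesssim\min(1,n|g_i|^2).
\]
By \eqref{sub} and Lemma~\ref{radial},
\[
\min(1,|g_i|/\e)\,m_i(\e)\le2m_i(|g_i|)\lesssim\ell(g).
\]
Hence $L_\ell(p)\lesssim1/m(\e)$.

The function $\chi$ vanishes at an element carrying the highest weight to the lowest weight. Since $G_i$ is connected, $\chi(g_i)^n=1/2$ for some $g$. Put $q=\alpha_g(p)$. Then $pqp=p/2$, and $L_\ell(q)=L_\ell(p)$ by conjugation invariance of $\ell$.

Finally, $L_\ell$ on $C(\cO)$ is the Lipschitz seminorm of the quotient metric \cite[\S1]{R2}. So Proposition~\ref{lattice} gives $\dq(B_n,C(\cO))\gtrsim m(\e)$. This completes the proof of Theorem~\ref{A}. \qed

\end{document}
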